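\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\snorm}[1]{\lVert #1 \rVert}
\newcommand{\sabs}[1]{\lvert #1 \rvert}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Severi's theorem at a CR singularity]{A necessary and sufficient condition for Severi's theorem at a CR singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

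\begin{abstract}
We determine all real-analytic CR singular submanifolds $w=\rho(z,\bar z)$ of
codimension 2 in $\C^{n+1}$ on which every real-analytic CR germ extends
holomorphically. Extension holds exactly when $\rho$ is not a nontrivial
composite $P\bigl(z,g(z,\bar z)\bigr)$. When it holds, a finite jet of $\rho$
already guarantees it, and the rank condition of Lebl, Noell, and Ravisankar is
the case of the 2-jet. The proof shows that in codimensions 2 and 3 the CR germs
always form a convergent power series ring. In codimension 4 they can form a
non-Noetherian ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which functions on a real submanifold $M$ of complex Euclidean space come from
holomorphic functions of the ambient variables? The tangential Cauchy--Riemann
(CR) equations are necessary. By Severi's theorem~\cite{Severi}, for
real-analytic data they are also locally sufficient, provided the spaces
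$T_p^{0,1}M$ have constant dimension. Where this dimension jumps, $M$ has a CR
singularity, and the theorem can fail.

We work near $0\in M$. A \emph{CR germ} is a germ at $0$ of a real-analytic
function on $M$ that satisfies the CR equations at the CR points. We say that $M$
has the \emph{extension property} if every CR germ is the restriction of a
holomorphic germ. CR singularities first occur in real codimension 2. There, in
suitable linear coordinates $(z,w)\in\C^n\times\C$, the submanifold is a graph
\begin{equation}\label{eq:M}
w=\rho(z,\bar z)=Q(z,\bar z)+O(\snorm{z}^3),\qquad
Q=z^*Az+\overline{z^tBz}+z^tCz,
\end{equation}
with $B$ and $C$ symmetric and $\bar\partial\rho\not\equiv0$.

The study of such submanifolds goes back to Bishop~\cite{Bishop}; see
Gong--Stolovitch~\cite{GS} for a survey. Harris~\cite{Harris} gave a criterion for
an individual function to extend. Lebl--Minor--Shroff--Son--Zhang~\cite{LMSSZ}
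showed that the extension property fails on CR singular images of CR submanifolds.
Lebl--Noell--Ravisankar proved it for nondegenerate flat $M$ in \cite{LNRflat},
and then in \cite[Theorem~1.1]{LNR} whenever
\begin{equation}\label{eq:rank}
\rank\begin{bmatrix}A^*\\B\end{bmatrix}\geq2 .
\end{equation}
They showed that \eqref{eq:rank} is necessary for quadrics, and that when it fails
the higher-order terms can decide the matter. Their later papers treat CR images
\cite{LNRimages} and other notions of CR function \cite{LNRhulls}.

A stronger sufficient condition can be read off from foliation theory. By
Malgrange~\cite[Th\'eor\`eme~2.1.1]{Malgrange} (see also
Moussu--Tougeron~\cite{MT}), if a holomorphic map germ $\Phi$ is a submersion off
a set of codimension at least 2, then every holomorphic germ that is locally
constant on its regular fibers has the form $F\circ\Phi$. For $\Phi=(z,\rho)$,
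this gives extension whenever $\rho_{\bar z_1},\dots,\rho_{\bar z_n}$ have no
common factor. That condition follows from \eqref{eq:rank}, but it is still not
necessary.

Our main result is a condition that is both necessary and sufficient. Call $\rho$
\emph{decomposable} if there are convergent power series $P(z,t)$ and
$g(z,\bar z)$, with $t\in\C$, such that
\begin{equation}\label{eq:decomp}
\rho(z,\bar z)=P\bigl(z,g(z,\bar z)\bigr),\qquad g(0)=0,\qquad P_t(0,0)=0 .
\end{equation}
Call $\rho$ \emph{formally decomposable} if this holds with formal series $P$ and
$g$. Call it \emph{decomposable to order $k$} if it holds with polynomials $P$ and
$g$ modulo terms of degree greater than $k$.

\begin{thm}\label{thm:main}
Let $M\subset\C^{n+1}$ be given by $w=\rho(z,\bar z)$, where $\rho$ is
real-analytic, $\rho=O(\snorm{z}^2)$, and $\bar\partial\rho\not\equiv0$. The
following are equivalent.
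\begin{enumerate}[(a)]
\item For every CR germ $f$ there is a unique holomorphic germ $F$ with
$f(z,\bar z)=F\bigl(z,\rho(z,\bar z)\bigr)$.
\item $\rho$ is not decomposable.
\item $\rho$ is not formally decomposable.
\item For some $k$, $\rho$ is not decomposable to order $k$.
\item $\rho(z,\bar z)-\rho(z,0)$ is not a product of two CR germs that both vanish
at the origin.
\end{enumerate}
\end{thm}

Nothing is assumed about $Q$. Condition (d) with $k=2$ is exactly \eqref{eq:rank}
(Corollary~\ref{cor:jets}). So the theorem of \cite{LNR} is the first of a
sequence of algebraic conditions on jets, and these conditions together account
for every submanifold with the extension property. In particular, the property
survives all perturbations of sufficiently high order.

Theorem~\ref{thm:main} comes from a description of all CR germs, whether or not
they extend, and this description is not confined to codimension 2. Define the
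\emph{jump} of $M\subset\C^N$ to be $\dim_\C T_0^{0,1}M$ minus the CR dimension at
nearby CR points. If the jump is one, the complexified embedding of $M$ can be
written as
\begin{equation}\label{eq:Phi}
\Phi(x,y)=\bigl(x,\rho_1(x,y),\dots,\rho_{N-n}(x,y)\bigr),\qquad
(x,y)\in\C^n\times\C^m,
\end{equation}
where $n$ is the rank of $\Phi$ at $0$ (see \S\ref{sec:prelim}). Decomposability
is defined as before, with $(x,y)$ in place of $(z,\bar z)$.

\begin{thm}\label{thm:structure}
Let $M\subset\C^N$ be a real-analytic submanifold with a CR singularity of jump
one at the origin. (Every CR singularity in real codimension $2$ or $3$ has jump
one.)
\begin{enumerate}[(i)]
\item There is a CR germ $g$ with $g(0)=0$ such that every CR germ equals $F(x,g)$
for a unique convergent power series $F$.
\item $M$ has the extension property if and only if some $\rho_j$ is not
decomposable. This happens if and only if, for some $j$ and $k$, the function
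$\rho_j$ is not decomposable to order $k$.
\end{enumerate}
\end{thm}

The restrictions in (i) are sharp. Example~\ref{ex:codim4} has codimension 4 and
jump two, and its ring of CR germs is not Noetherian. We do not characterize the
extension property when the jump is two or more.

Without the parameters $x$, statement (i) is the factorization theorem of
Mattei--Moussu~\cite{MM}. Its counterparts for polynomials are classical
\cite{AEH,NN}. The difficulty with parameters is that $\rho(0,y)$ may vanish
identically, as it does for $w=\snorm{z}^2$. Then the map $(x,\rho)$ has a fiber
of excess dimension, and Weierstrass division in $y$ is unavailable.

We instead show that two CR germs $g$ and $f$ vanishing on $y=0$, with $g$
suitably normalized, have a common factor that is CR and still vanishes on $y=0$.
We regard $f$ as a multivalued function of $(x,w)=(x,g)$ and pass to its domain of
existence, which is Stein. The Ohsawa--Takegoshi theorem provides an $L^2$
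holomorphic function $H$ equal to $1$ on one component of $\{w=0\}$ and to $0$ on
the others. Then $H\,dw/w$ pulls back to the logarithmic derivative in $y$ of the
required factor. Closed logarithmic forms have long been used to detect factors of
polynomials; see Ruppert~\cite{Ruppert}.

The paper is organized as follows. Notation and two lemmas are in
\S\ref{sec:prelim}, and examples are in \S\ref{sec:examples}. We construct the
common factor in \S\ref{sec:factor} and describe the ring of CR germs in
\S\ref{sec:extend}. In \S\ref{sec:formal} we show that formal decomposability
implies decomposability, and we finish the proofs of both theorems. The last two
sections give applications to model submanifolds and to CR images.

\section{Preliminaries}\label{sec:prelim}

Let $M\subset\C^N$ have real dimension $d>0$. Complexify a real-analytic
parametrization of $M$ to get $\Phi\colon(\C^d,0)\to(\C^N,0)$. Real-analytic germs
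on $M$ become holomorphic germs on $\C^d$, and at real points
$T^{0,1}M=\ker d\Phi$. If $\Phi$ has rank $n$ at $0$ and the jump is $\kappa$,
then the generic rank of $\Phi$ is $n+\kappa$. By the identity theorem, $f$ is a
CR germ if and only if $(\Phi,f)$ also has generic rank $n+\kappa$.

As $d\Phi(0)$ is injective on $\R^d$, we have $n\geq d/2$. If $2N-d\leq3$, this
gives $n\geq N-1$, so $\kappa\leq1$.

Suppose $\kappa=1$. After permuting the coordinates of $\C^N$, we may use the
first $n$ components of $\Phi$ as coordinates $x$ on $\C^d$, and we obtain
\eqref{eq:Phi} with $n,m\geq1$. In the situation of \eqref{eq:M} we take
$(x,y)=(z,\bar z)$. Write
\[
\sA=\C\{x\},\qquad \sB=\C\{x,y\},
\]
and let $\widehat\sA$ and $\widehat\sB$ be the rings of formal series. Let $d_y$
be the exterior derivative in $y$ alone. For $\rho\in\sB\setminus\sA$ put
\[
\sR_\rho=\{f\in\sB: d_yf\wedge d_y\rho=0\}.
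\]
The ring of CR germs is $\sR_{\rho_j}$ for any $j$ with $\rho_j\notin\sA$. If
$g\in\sR_\rho\setminus\sA$, then $\sR_g=\sR_\rho$. If a quotient of two elements
of $\sR_\rho$ lies in $\sB$, then it lies in $\sR_\rho$.

We use three standard facts. The rings $\sB$ and $\widehat\sB$ are factorial.
Every ideal $I\subset\sB$ satisfies $I\widehat\sB\cap\sB=I$. An irreducible element
of $\sB$ stays irreducible in $\widehat\sB$, for instance by Artin's
theorem~\cite{Artin}.

Call $g\in\sB$ \emph{admissible} if
\begin{enumerate}[(1)]
\item $g(x,0)\equiv0$ and $d_yg(x,0)\not\equiv0$, and
\item $g,g_{y_1},\dots,g_{y_m}$ have no common irreducible factor.
\end{enumerate}
An admissible germ is square-free. If $g=g_1g_2$ is admissible and
$g_1(x,0)\equiv0$, then the product rule shows that $g_1$ is admissible.

A substitution $y\mapsto y+\Lambda x$, with $\Lambda$ linear, preserves $\sA$,
$d_y$, and each kind of decomposability.

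\begin{lemma}\label{lem:admissible}
Let $\rho\in\sB\setminus\sA$. After such a substitution,
$\rho-\rho(x,0)=a\rho'$ with $a\in\sA\setminus\{0\}$ and $\rho'$ admissible.
\end{lemma}

\begin{proof}
Call an irreducible element of $\sB$ \emph{vertical} if it is a unit times an
element of $\sA$. Irreducible elements of $\sA$ stay irreducible in $\sB$, as one
sees by setting $y=0$. So a nonzero element of $\sA$ has only vertical factors.

Let $p_1,\dots,p_l$ be the nonvertical irreducible common factors of the
$\rho_{y_i}$. For each $j$ there is at most one $c_j\in\sA$ with
$p_j\mid\rho-c_j$, since $p_j$ would divide the difference of two of them.

If $h\in\sB$ is nonzero, then $h(x,\Lambda x)\not\equiv0$ for generic $\Lambda$.
Indeed, this holds for the lowest-order part of $h$, because the graphs of linear
maps cover $\{x\neq0\}$. Hence we can choose $\Lambda$ with
$d_y\rho(x,\Lambda x)\not\equiv0$ and $\rho(x,\Lambda x)\neq c_j$ for every $j$
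for which $c_j$ exists. After the substitution, no $p_j$ divides $\rho-\rho(x,0)$.

Write $\rho-\rho(x,0)=a\rho'$, where $a\in\sA$ and $\rho'$ has no vertical factor.
Then (1) holds for $\rho'$. An irreducible common factor of $\rho'$ and
$d_y\rho'$ would be nonvertical and would divide $d_y\rho=a\,d_y\rho'$. It would
then be one of the $p_j$, which is impossible.
\end{proof}

For a polyradius $\br$, let $\sB_\br$ be the Banach algebra of series
$f=\sum f_\beta u^\beta$ in $u=(x,y)$ with
$\snorm{f}=\sum\sabs{f_\beta}\br^\beta<\infty$. Note that
$\snorm{f-f(x,0)}\leq\snorm{f}$. The next lemma is a form of the division theorem
of Grauert~\cite{Grauert} and Hironaka. We recall the proof because we need it in
the given coordinates.

\begin{lemma}\label{lem:division}
Let $I=(g_1,\dots,g_s)\subset\sB$ be a nonzero ideal. There are a polyradius $\br$
and a constant $K$ such that every $f\in I\cap\sB_\br$ can be written as
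$\sum\alpha_ig_i$ with $\snorm{\alpha_i}\leq K\snorm{f}$. Moreover, $\sB_\br$ can
be taken to contain any given finite subset of $\sB$.
\end{lemma}

\begin{proof}
Choose $\lambda_i>0$ linearly independent over $\mathbb{Q}$, and order the
monomials $u^\beta$ by $\lambda\cdot\beta$. The least monomials of the nonzero
elements of $I$ generate a monomial ideal $J$. Choose finitely many
$e_j=u^{\beta_j}-e_j'\in I$ whose least monomials $u^{\beta_j}$ generate $J$, and
write $e_j=\sum_i b_{ji}g_i$. Put $\br=(\epsilon^{\lambda_i})_i$. For small
$\epsilon>0$, the algebra $\sB_\br$ contains the given finite set and all $g_i$
and $b_{ji}$, and $\snorm{e_j'}\leq\frac12\br^{\beta_j}$.

Sort the monomials of $f\in\sB_\br$ to write $f=\sum q_ju^{\beta_j}+f_0$, where
$f_0$ has no monomial in $J$ and
$\sum\snorm{q_j}\br^{\beta_j}+\snorm{f_0}=\snorm{f}$. Then $f-\sum q_je_j-f_0$ has
norm at most $\frac12\snorm{f}$. Iterating, we obtain $f=\sum q_je_j+f_0$ with
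$\sum\snorm{q_j}\br^{\beta_j}\leq2\snorm{f}$ and with no monomial of $f_0$ in $J$.
If $f\in I$, then $f_0\in I$, so $f_0=0$. Take $\alpha_i=\sum_jq_jb_{ji}$.
\end{proof}

\section{Examples}\label{sec:examples}

The first three examples illustrate Theorem~\ref{thm:main}. In them $n\geq2$.

\begin{example}
Let $\rho=\bar z_1z_2+\bar z_2^k$ with $k\geq3$. The case $k=3$ is worked out in
\cite{LNR}. If \eqref{eq:decomp} held, the nonunit $P_t(z,g)$ would divide both
$\rho_{\bar z_1}=z_2$ and $\rho_{\bar z_2}=k\bar z_2^{k-1}$. So extension holds.
But $\rho$ is decomposable to order $k-1$, with $g=\bar z_1$ and $P=z_2t$. Thus no
fixed $k$ suffices in condition (d).
\end{example}

\begin{example}
Let $\rho=\snorm{z}^{2p}\bar z_1^{\,q}$ with $p,q\geq1$. We claim that extension
holds if and only if $\gcd(p,q)=1$. If the gcd exceeds $1$, then $\rho$ is a power
and is decomposable. Conversely, suppose (e) fails. Since $\sum z_j\bar z_j$ is
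irreducible, there is a CR germ $u\snorm{z}^{2p'}\bar z_1^{\,q'}$ with $u$ a unit,
$0\leq p'\leq p$, $0\leq q'\leq q$, and $(p',q')\neq(0,0),(p,q)$. The lowest-order
terms of the CR equations give $pq'=p'q$, so $\gcd(p,q)>1$.

Here $Q=0$, and the $\rho_{\bar z_j}$ have a common factor unless $p=q=1$. So
neither \eqref{eq:rank} nor Malgrange's theorem decides these cases.
\end{example}

\begin{example}
The function $\rho=z_1\snorm{z}^2+z_2\snorm{z}^4$ is not a power and has no
holomorphic factor vanishing at $0$. Still, it is decomposable, with
$g=\snorm{z}^2$ and $P=z_1t+z_2t^2$. The CR germ $\snorm{z}^2$ does not extend.
\end{example}

The last example shows that Theorem~\ref{thm:structure}(i) stops at codimension 3.

\begin{example}\label{ex:codim4}
Let $M\subset\C^3\times\C^2$ be given by
\begin{align*}
w_1&=2z_1^2\bar z_2-z_1\bar z_1^2-2z_2\bar z_1,\\
w_2&=6z_1^4\bar z_3-6z_1^2\bar z_1\bar z_2+2z_1\bar z_1^3+3z_2\bar z_1^2 .
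\end{align*}
The right-hand sides have Jacobian $12z_1^6$ in $(\bar z_2,\bar z_3)$, and both
are killed by
\[
L=z_1^2\frac{\partial}{\partial\bar z_1}
+(z_2+z_1\bar z_1)\frac{\partial}{\partial\bar z_2}
+\bar z_2\frac{\partial}{\partial\bar z_3}.
\]
So $M$ has codimension 4 and jump two, and its ring $\sR$ of CR germs is the
kernel of $L$ in $\C\{z,\bar z\}$.

In the variables $(\xi,s,t,u,v)=(z_1,z_2+z_1\bar z_1,\bar z_2,\bar z_3,\bar z_1)$,
we have $L=\xi^3\partial_s+s\partial_t+t\partial_u+\xi^2\partial_v$. Daigle and
Freudenburg~\cite{DF} proved that the kernel of this derivation in
$\C[\xi,s,t,u,v]$ is not a finitely generated algebra. Hence neither is the kernel
$\sK$ of $L$ in $\C[z,\bar z]$, which is obtained by adjoining $z_3$.

Give $z_1,z_3$ weight 1, give $\bar z_1$ weight 2, and give
$z_2,\bar z_2,\bar z_3$ weight 3. Then $L$ preserves weight. So $\sK$ is
positively graded, and $\sK_+/\sK_+^2$ has infinite dimension, where $\sK_+$ is
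the ideal of elements vanishing at $0$. Let $\mathfrak m$ be the maximal ideal of
$\sR$. The weighted homogeneous parts of elements of $\sR$ lie in $\sK$, so
$\sK_+\cap\mathfrak m^2=\sK_+^2$. Therefore $\mathfrak m/\mathfrak m^2$ has
infinite dimension, and $\sR$ is not Noetherian.
\end{example}

\section{Common factors of CR functions}\label{sec:factor}

We need two classical theorems. The first is due to Cartan--Thullen and
Oka~\cite{Oka}; see also \cite[\S5.4]{Hormander}. Recall that the space of germs
of holomorphic functions on $\C^{n+1}$, with the sheaf topology, is Hausdorff and
projects locally homeomorphically to $\C^{n+1}$. Its connected components are the
domains of existence of holomorphic functions.

\begin{thm}\label{thm:oka}
Each connected component of the space of germs of holomorphic functions on
$\C^{n+1}$ is a Stein manifold.
\end{thm}

The second is a special case of the theorem of Ohsawa--Takegoshi~\cite{OT}.

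\begin{thm}\label{thm:OT}
Let $Y$ be a Stein manifold of dimension $n+1$. Let $w$ be a bounded holomorphic
function on $Y$ with $dw\neq0$ at each point of $S=\{w=0\}$. If $\omega$ is a
holomorphic $n$-form on $S$ with
$\bigl|\int_S\omega\wedge\bar\omega\bigr|<\infty$, then there is a holomorphic
$(n+1)$-form $\Omega$ on $Y$ with $\Omega=\omega\wedge dw$ at the points of $S$
and $\bigl|\int_Y\Omega\wedge\bar\Omega\bigr|<\infty$.
\end{thm}

The following proposition is the key step of the paper.

\begin{prop}\label{prop:factor}
Let $g$ be admissible, and let $f\in\sR_g$ satisfy $f(x,0)\equiv0$. Then there is
$g'\in\sR_g$ with $g'(x,0)\equiv0$ that divides both $f$ and $g$.
\end{prop}

\begin{proof}
Choose a polydisc $X=D\times D'\subset\C^n\times\C^m$ about $0$ on which $f$ and
$g$ are holomorphic and $\sabs{g}<1$. Put
\[
V=\{g=0\},\qquad Z=\{d_yg=0\}.
\]
By admissibility we may shrink $X$ so that $V\cap Z$ has codimension at least 2 in
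$X$. The set $D^0=\{x\in D:(x,0)\notin Z\}$ is the complement of a proper analytic
subset of $D$.

\medskip
\noindent\textbf{Step 1: The domain of existence.}
The map $(x,g)$ is a submersion on the connected set $X\setminus Z$. Since
$d_yf\wedge d_yg=0$, each $p\in X\setminus Z$ determines a unique holomorphic germ
$F_p$ at $(x(p),g(p))\in\C^{n+1}$ with $f=F_p(x,g)$ near $p$. By uniqueness,
$\Psi\colon p\mapsto F_p$ is a continuous map into the space of germs. Let $Y$ be
the connected component of the space of germs over $D\times\{\sabs{w}<1\}$ that
contains the image of $\Psi$.

Denote the projection by $(x,w)\colon Y\to\C^{n+1}$. It gives local coordinates at
every point, and we let $dV$ be the pullback of Lebesgue measure. By
Theorem~\ref{thm:oka}, $Y$ is a component of the preimage of a polydisc in a Stein
manifold, so $Y$ is Stein. Evaluation of germs defines a holomorphic function $F$
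on $Y$. The map $\Psi$ is holomorphic, and
\[
x\circ\Psi=x,\qquad w\circ\Psi=g,\qquad F\circ\Psi=f .
\]

Let $S=\{w=0\}\subset Y$. The map $\sigma(x)=\Psi(x,0)$ is a section over $D^0$ of
the local biholomorphism $x\colon S\to D$. Let $\Sigma$ be the component of $S$
containing $\sigma(D^0)$. Since $F\circ\sigma=f(x,0)=0$, we have $F=0$ on
$\Sigma$.

The part $\Sigma^0$ of $\Sigma$ over $D^0$ is the complement of a proper analytic
subset of $\Sigma$, so it is connected. The set $\sigma(D^0)$ is open in
$\Sigma^0$. It is also closed there, being the set where $\sigma\circ x$ agrees
with the identity. Thus $\Sigma^0=\sigma(D^0)$, and $\Sigma$ has the same finite
volume as $D$.

Apply Theorem~\ref{thm:OT} to the form equal to $dx_1\wedge\dots\wedge dx_n$ on
$\Sigma$ and to $0$ on $S\setminus\Sigma$. We obtain a holomorphic function $H$ on
$Y$ with
\begin{equation}\label{eq:H}
H|_\Sigma=1,\qquad H|_{S\setminus\Sigma}=0,\qquad \int_Y\sabs{H}^2\,dV<\infty .
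\end{equation}
Put $h=H\circ\Psi$. It is holomorphic on $X\setminus Z$ and is locally a function
of $(x,g)$, so $d_yh\wedge d_yg=0$.

\medskip
\noindent\textbf{Step 2: The form $h\,d_yg$ extends holomorphically across
$Z\setminus V$.}
Let $p=(x^0,y^0)\in Z\setminus V$. As $g(x^0,0)=0\neq g(p)$, the function
$g(x^0,\cdot)$ is nonconstant. Choose linear coordinates $y$ so that it is
nonconstant on each coordinate line through $y^0$. It suffices to extend
$hg_{y_1}$, the other coefficients being treated alike.

Write $y=(y_1,y')$. By the Weierstrass preparation theorem, there are a polydisc
$U$ about $p$ and an integer $\nu$ such that $(x,g)$ is at most $\nu$-to-one on
every slice $U_{y'}$ of $U$ with $y'$ fixed. So $\Psi$ is at most $\nu$-to-one on
$U_{y'}\setminus Z$. Its Jacobian with respect to $(x,y_1)$ is $g_{y_1}$. Changing
variables gives
\[
\int_{U_{y'}\setminus Z}\sabs{hg_{y_1}}^2\leq\nu\int_Y\sabs{H}^2\,dV .
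\]
Integrating in $y'$, we find $hg_{y_1}\in L^2(U\setminus Z)$. A square-integrable
holomorphic function extends across a proper analytic subset, which completes this
step.

\medskip
\noindent\textbf{Step 3: The factor.}
Let $V'$ be an irreducible component of $V$. Then $V'\setminus Z$ is connected and
dense in $V'$, and $g$ vanishes to first order on it. The map $\Psi$ sends
$V'\setminus Z$ into one component of $S$. By \eqref{eq:H}, either $h=1$ on
$V'\setminus Z$, in which case that component is $\Sigma$, or $h=0$ on
$V'\setminus Z$. The second Cousin problem is solvable on $X$. So we can write
$g=g_1g_2$, where $g_1$ vanishes exactly on the components of the first kind and
$g_2$ exactly on those of the second kind. Consider
\[
\theta=h\,\frac{d_yg}{g}-\frac{d_yg_1}{g_1}
=\frac{h-1}{g}\,d_yg+\frac{d_yg_2}{g_2}.
\]
By Step 2, $\theta$ is holomorphic on $X\setminus V$. The first expression shows
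that it is holomorphic near $\{g_2=0\}\setminus Z$. The second shows the same near
$\{g_1=0\}\setminus Z$. Thus $\theta$ is holomorphic off $V\cap Z$. That set has
codimension at least 2, so $\theta$ is holomorphic on $X$.

Since $d_yh\wedge d_yg=0$, we have $d_y\theta=0$. The Poincar\'e lemma with
parameters gives $\theta=d_yv$ with $v$ holomorphic on $X$. Put $g'=e^vg_1$. Then
\[
\frac{d_yg'}{g'}=h\,\frac{d_yg}{g},
\]
so $g'\in\sR_g$. By construction $g'$ divides $g$. For $x\in D^0$ we have
$h(x,0)=1$, so $g'(x,0)\equiv0$. Finally, $\Psi$ sends $\{g_1=0\}\setminus Z$ into
$\Sigma$, where $F$ vanishes. So $f=0$ on $\{g_1=0\}$. As $g_1$ is square-free,
$g'$ divides $f$.
\end{proof}

\section{Extending real-analytic CR functions}\label{sec:extend}

We now obtain a generator for the ring of CR germs.

\begin{prop}\label{prop:generator}
Let $\rho\in\sB\setminus\sA$. There is $g\in\sR_\rho$ with $g(0)=0$ such that every
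$f\in\sR_\rho$ equals $F(x,g)$ for a unique $F\in\C\{x,t\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:admissible}, we may assume that $\sR_\rho$ contains an
admissible element. Let $g$ be one whose order of vanishing at $0$ is least.

Given $f\in\sR_\rho=\sR_g$, apply Proposition~\ref{prop:factor} to $f-f(x,0)$. The
resulting $g'$ lies in $\sR_\rho$, divides $g$, and vanishes on $y=0$. So $g'$ is
admissible, and minimality forces $g/g'$ to be a unit. Thus $g$ divides
$f-f(x,0)$, and
\[
Tf=\frac{f-f(x,0)}{g}
\]
defines a map $T\colon\sR_\rho\to\sR_\rho$. For every $k$,
\begin{equation}\label{eq:expansion}
f=\sum_{j<k}(T^jf)(x,0)\,g^j+g^k\,T^kf .
\end{equation}
Apply Lemma~\ref{lem:division} to the ideal $(g)$, with $f\in\sB_\br$. We get
$\snorm{T^jf}\leq K^j\snorm{f}$ for all $j$. Hence
$F(x,t)=\sum_j(T^jf)(x,0)\,t^j$ converges near $0$. By \eqref{eq:expansion},
$f-F(x,g)$ is divisible by every power of $g$, so it is zero. The series $F$ is
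unique because $(x,g)$ is a submersion at points arbitrarily near $0$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $M$ have jump one and be given by \eqref{eq:Phi}. Then $M$ has the extension
property if and only if some $\rho_j$ is not decomposable.
\end{prop}

\begin{proof}
Let $g$ be the generator of the ring of CR germs from
Proposition~\ref{prop:generator}, and write $\rho_j=P_j(x,g)$. If $\rho_j$ is not
decomposable, then $\partial_tP_j(0,0)\neq0$. By the implicit function theorem,
$g$ is a convergent series in $(x,\rho_j)$. So the same is true of every CR germ.

Now suppose every $\rho_j$ is decomposable. We claim that $\partial_tP_j(0,0)=0$
for all $j$. If $\rho_j\in\sA$, then $P_j$ does not depend on $t$. Otherwise let
$\rho_j=P(x,g')$ be a decomposition. Then $0\neq d_y\rho_j=P_t(x,g')\,d_yg'$, so
$g'$ is a CR germ, say $g'=G(x,g)$. By uniqueness, $P_j=P(x,G)$, and the claim
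follows from $P_t(0,0)=0$.

If $g$ extended to a holomorphic germ $F$, uniqueness would give
$t=F(x,P_1,\dots,P_{N-n})$. Differentiating in $t$ at the origin would give $1=0$.
\end{proof}

\section{Formal decompositions and finite jets}\label{sec:formal}

It remains to compare the three kinds of decomposability. The first comparison is
a standard algebraic argument.

\begin{lemma}\label{lem:jets}
If $\rho\in\sB$ is decomposable to every order, then it is formally decomposable.
\end{lemma}

\begin{proof}
Regard the Taylor coefficients of $P$ and $g$ as countably many unknowns, with
$g(0)=P_t(0,0)=0$. Each coefficient of $\rho-P(x,g)$ is a polynomial in these
unknowns. By hypothesis, any finitely many of these polynomials have a common
zero. So they all lie in one maximal ideal of the polynomial ring. Its residue
field has countable dimension over $\C$. That field must be $\C$, since for a
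transcendental $\xi$ the elements $1/(\xi-c)$, $c\in\C$, are linearly independent.
The residues of the unknowns give a formal decomposition.
\end{proof}

Artin's theorem does not apply directly to \eqref{eq:decomp}, because one unknown
is substituted into the other. We instead deform a factorization of $\rho$. As in
Grauert's approximation theorem~\cite{Grauert}, the formal solution shows that the
deformation is unobstructed, and division supplies the estimates.

\begin{prop}\label{prop:formal}
If $\rho\in\sB$ is formally decomposable, then it is decomposable.
\end{prop}

\begin{proof}
If $\rho\in\sA$, take $g=0$ and $P=\rho$. Otherwise write
$\rho-\rho(x,0)=a_0\rho'$ as in Lemma~\ref{lem:admissible}. If $a_0(0)=0$, then
$g=\rho'$ and $P=\rho(x,0)+a_0t$ give a decomposition. If $a_0$ is a unit, then
$\rho-\rho(x,0)$ is admissible. Subtracting $\rho(x,0)$, we may therefore assume
that $\rho$ is admissible.

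Let $\rho=P(x,\hat g)$ be a formal decomposition. Translating $t$ by
$\hat g(x,0)$, we arrange that $\hat g(x,0)=0$, and then $P(x,0)=0$. Put
\[
W(x,s,t)=\frac{P(x,s)-P(x,t)}{s-t},
\]
so that $W(0)=0$ and $\rho=\hat g\,W(x,\hat g,0)$. The irreducible factors of
$\rho$ in $\sB$ are distinct, and they remain irreducible and distinct in
$\widehat\sB$. Hence $\rho=g_1g_2$ with $g_1,g_2\in\sB$ coprime in $\widehat\sB$
and
\[
g_1=u\hat g,\qquad g_2=u^{-1}W(x,\hat g,0)
\]
for a unit $u\in\widehat\sB$. Let $I=(g_1,g_2)\subset\sB$ and $a=g_2(x,0)\in\sA$.
Then $g_1(x,0)=0$ and $a(0)=0$. Also $a\neq0$, because
$d_y\rho(x,0)=a\,d_yg_1(x,0)$. We have
\begin{equation}\label{eq:a}
P_t(x,0)=W(x,0,0)=u(x,0)\,a .
\end{equation}
Since $\hat g$ divides $W(x,\hat g,0)-W(x,0,0)$, it follows that
$a\in I\widehat\sB\cap\sB=I$.

We seek convergent series
\[
c=\sum_{k\geq1}c_k(x)t^k,\qquad G_i=g_i+\sum_{k\geq1}G_{i,k}(x,y)t^k\quad(i=1,2)
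\]
with $\rho-c=G_1G_2$. The coefficient of $t^k$ in this equation reads
\begin{equation}\tag{$E_k$}
c_k+g_2G_{1,k}+g_1G_{2,k}=b_k,\qquad\text{where }
b_k=-\sum_{0<j<k}G_{1,j}G_{2,k-j}.
\end{equation}
For any $\tau\in t\widehat\sA[[t]]$ and $U\in u+t\widehat\sB[[t]]$, the triple
\[
c=P(x,\tau),\qquad G_1=U(\hat g-\tau),\qquad G_2=U^{-1}W(x,\hat g,\tau)
\]
is a formal solution. Call such solutions \emph{standard}.

\begin{claim}
Any solution of $(E_1),\dots,(E_k)$ with $c_j\in\widehat\sA$ and
$G_{i,j}\in\widehat\sB$ agrees with a standard solution modulo $t^{k+1}$.
\end{claim}

For $k=0$ take $\tau=0$ and $U=u$. Suppose that the given solution agrees with a
standard one modulo $t^k$. The differences $(\eta_0,\eta_1,\eta_2)$ of their
$k$th coefficients satisfy
\begin{equation}\label{eq:eta}
\eta_0+g_2\eta_1+g_1\eta_2=0,\qquad\eta_0\in\widehat\sA .
\end{equation}
Setting $y=0$ gives $\eta_0=-a\,\eta_1(x,0)$. By \eqref{eq:a},
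$\eta_0=\gamma P_t(x,0)$ for some $\gamma\in\widehat\sA$. Replacing $\tau$ by
$\tau+\gamma t^k$ changes nothing modulo $t^k$ and adds $\gamma P_t(x,0)$ to the
$k$th coefficient of $P(x,\tau)$. So we may assume $\eta_0=0$. Now \eqref{eq:eta}
and coprimality give $\eta_1=\mu g_1$ and $\eta_2=-\mu g_2$ with
$\mu\in\widehat\sB$. Replacing $U$ by $U(1+\mu t^k)$ removes these differences,
and the claim follows.

We now construct a convergent solution. Write $a=g_2\alpha+g_1\beta$ with
$\alpha,\beta\in\sB$. Setting $y=0$ shows $\alpha(x,0)=1$. Solve $(E_1)$ by
\[
c_1=-a,\qquad G_{1,1}=\alpha,\qquad G_{2,1}=\beta .
\]
Fix $\br$ and $K$ as in Lemma~\ref{lem:division} for the ideal $I$, with
$g_1,g_2,\alpha,\beta\in\sB_\br$.

Let $k\geq2$, and suppose $(E_1),\dots,(E_{k-1})$ have been solved in $\sB_\br$.
Then $b_k\in\sB_\br$. By the claim, $(E_k)$ has a formal solution, say
$b_k=\gamma+g_2\mu_1+g_1\mu_2$ with $\gamma\in\widehat\sA$. Therefore
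\[
b_k-b_k(x,0)=g_2\mu_1+g_1\mu_2-a\,\mu_1(x,0)\in I\widehat\sB\cap\sB=I .
\]
Put $c_k=b_k(x,0)$. Lemma~\ref{lem:division} gives a solution of $(E_k)$ with
$\snorm{G_{i,k}}\leq K\snorm{b_k}$.

The numbers $\nu_k=\max_i\snorm{G_{i,k}}$ satisfy
$\nu_k\leq K\sum_{0<j<k}\nu_j\nu_{k-j}$ for $k\geq2$. Comparison with the Catalan
numbers gives $\nu_k\leq(4K)^{k-1}\nu_1^k$. So $G_1$, $G_2$, and $c=\rho-G_1G_2$
converge.

Finally, $G_1(0)=0$ and $\partial_tG_1(0)=\alpha(0)=1$. By the implicit function
theorem, there is $g\in\sB$ with $g(0)=0$ and $G_1(x,y,g)=0$. Then $\rho=c(x,g)$
and $c_t(0,0)=-a(0)=0$, so $\rho$ is decomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Part (i) is Proposition~\ref{prop:generator}. A decomposable germ is decomposable
to every order, and the converse follows from Lemma~\ref{lem:jets} and
Proposition~\ref{prop:formal}. Together with Proposition~\ref{prop:criterion},
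this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extensions are unique because $(z,\rho)$ has generic rank $n+1$. So
Proposition~\ref{prop:criterion} gives (a)$\Leftrightarrow$(b).
Lemma~\ref{lem:jets} and Proposition~\ref{prop:formal} give the equivalence of
(b), (c), and (d).

Suppose (a) holds and (e) fails. Extending the two factors gives
$w-\rho(z,0)=F_1F_2$ with $F_1(0)=F_2(0)=0$. This is impossible, as the left side
has nonzero differential at $0$. So (a)$\Rightarrow$(e). Finally, if
\eqref{eq:decomp} holds and $W$ is the divided difference of $P$ as above, then
\[
\rho-\rho(z,0)=\bigl(g-g(z,0)\bigr)\,W\bigl(z,g,g(z,0)\bigr).
\]
Both factors are CR germs vanishing at $0$. So (e)$\Rightarrow$(b).
\end{proof}

\section{Jets and model submanifolds}\label{sec:models}

From now on $M$ and $\rho$ are as in Theorem~\ref{thm:main}. We first identify all
jets that force extension.

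\begin{cor}\label{cor:jets}
Let $k\geq2$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\rho$ is not decomposable to order $k$.
\item Every real-analytic CR singular submanifold $w=\rho+O(\snorm{z}^{k+1})$ has
the extension property.
\end{enumerate}
For $k=2$ these conditions are equivalent to \eqref{eq:rank}.
\end{cor}

\begin{proof}
Condition (a) depends only on the $k$-jet, so it implies (b) by
Theorem~\ref{thm:main}. Suppose $P(z,g)$ decomposes $\rho$ to order $k$. If
$P(z,g)$ depends on $\bar z$, then $w=P(z,g)$ violates (b). If it does not, then
$w=P(z,g)+\bar z_1^{k+1}$ does.

The combination $\sum v_jQ_{\bar z_j}=v^t(Az+2\bar B\bar z)$ vanishes exactly when
$A^*\bar v=B\bar v=0$. So the rank in \eqref{eq:rank} is the dimension of the span
of the linear forms $Q_{\bar z_j}$. If $P(z,g)$ decomposes $\rho$ to order 2 and
$\ell$ is the linear part of $P_t(z,g)$, then
\begin{equation}\label{eq:Q}
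Q_{\bar z_j}=g_{\bar z_j}(0)\,\ell\qquad(j=1,\dots,n),
\end{equation}
and the rank is at most 1. Conversely, if the rank is at most 1, a linear change
of $z$ makes $Q$ a quadratic form in $(z,\bar z_1)$. This is a decomposition to
order 2 with $g=\bar z_1$.
\end{proof}

In \cite{LNR}, extension passes from a quadric model to its perturbations. The
same is true for every weighted homogeneous model, and the test on the model
involves only polynomials.

\begin{cor}\label{cor:models}
Assign arbitrary positive weights to the $2n$ variables $z_j,\bar z_j$. Let
$\rho_*$ be the part of lowest weight of $\rho(z,\bar z)-\rho(z,0)$. Then
$w=\rho_*$ has the extension property if and only if $\rho_*$ has no decomposition
\eqref{eq:decomp} with polynomials $P$ and $g$. In that case $M$ has the extension
property as well.
\end{cor}

\begin{proof}
Suppose $\rho-\rho(z,0)=P(z,g)$ is a decomposition. Translating $t$, we may assume
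$g(z,0)=0$. The lowest-weight part $g_*$ of $g$ then depends on $\bar z$, so
$z_1,\dots,z_n,g_*$ are algebraically independent. Give $t$ the weight of $g_*$,
and let $P_*$ be the lowest-weight part of $P$. Then $P_*(z,g_*)\neq0$, so
$\rho_*=P_*(z,g_*)$. The monomial $t$ does not occur in $P$, so this is a
polynomial decomposition. Apply this observation to $\rho_*$ and to $\rho$, and
use Theorem~\ref{thm:main}.
\end{proof}

\section{CR singular images}\label{sec:images}

Our results give a geometric description of the failure of extension.

\begin{cor}\label{cor:images}
There is a real-analytic submanifold $\widetilde M\subset\C^{n+1}$ with the
extension property, and a holomorphic germ
$\Pi\colon(\C^{n+1},0)\to(\C^{n+1},0)$ that maps $\widetilde M$ diffeomorphically
onto $M$ and identifies their CR germs.

The extension property fails for $M$ if and only if $M$ is the diffeomorphic image
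of some real-analytic submanifold of $\C^{n+1}$ under a noninvertible holomorphic
germ of $(\C^{n+1},0)$ to itself.
\end{cor}

\begin{proof}
Let $g$ be as in Theorem~\ref{thm:structure}, and write $\rho=P(z,g)$. Take
$\widetilde M=\{w=g(z,\bar z)\}$ and $\Pi(z,w)=\bigl(z,P(z,w)\bigr)$. The CR germs
on $\widetilde M$ form the ring $\sR_g=\sR_\rho$, so they all extend. If $M$ lacks
the extension property, then $\Pi$ cannot be invertible.

Conversely, suppose a holomorphic germ $\Pi'$ maps $M'$ diffeomorphically onto
$M$. The complexified embeddings can be chosen so that $\Phi=\Pi'\circ\Phi'$. Then
$(\Phi,\Phi')$ has generic rank $n+1$, so the components of $\Phi'$ are CR germs
on $M$. If they extend, then $\Phi'=G\circ\Phi$ with $G$ holomorphic. Uniqueness
of extensions gives $\Pi'\circ G=\mathrm{id}$, so $\Pi'$ is invertible.
\end{proof}

Following \cite{LNR}, call $M$ a \emph{CR image} if the bundle $T^{0,1}M$ over the
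CR points extends to a real-analytic subbundle of $\C\otimes TM$ near $0$. Such
submanifolds lack the extension property by \cite{LMSSZ}. The converse is false in
general, as $w=\snorm{z}^4$ shows for $n\geq2$: it has the same CR vector fields
as $w=\snorm{z}^2$. The converse does hold when the quadratic part is not
holomorphic. This covers the case of rank one in \eqref{eq:rank}, which \cite{LNR}
treats by examples.

\begin{cor}
Suppose $\bar\partial Q\not\equiv0$. Then $M$ has the extension property if and
only if $M$ is not a CR image.
\end{cor}

\begin{proof}
One direction is the result of \cite{LMSSZ} just quoted. If extension fails, then
$\rho=P(z,g)$ as in \eqref{eq:decomp}. By \eqref{eq:Q}, some $g_{\bar z_j}(0)$ is
nonzero. The vectors in the span of the $\partial/\partial\bar z_j$ that kill $g$
therefore form a real-analytic bundle of rank $n-1$ near $0$. Since
$\rho_{\bar z_j}=P_t(z,g)\,g_{\bar z_j}$, this bundle equals $T^{0,1}M$ at the CR
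points.
\end{proof}

\end{document}
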